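# Cosheafification by iterating the plus construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of all parts of Prasolov's cosheafification theorem from a single construction: repeat the plus construction until it stops. The new point is that it does stop for precosheaves with values in any locally presentable category, such as sets or abelian groups. The proof uses no adjoint functor theorem, no accessibility theorem and no reflection theorem. It does not assume the sheafification theorem for sets.

## 1. The theorem

Let $X$ be a small site with underlying category $\mathbf C$, and let $\mathbf L$ be a cocomplete category. A *precosheaf* is a functor $A:\mathbf C\to\mathbf L$. For a sieve $R$ on $U$, put

$$A(R)=\operatorname*{colim}_{(V\to U)\in R}A(V),$$

and let $\theta_R:A(R)\to A(U)$ be the canonical map. We call $A$ a *cosheaf* if $\theta_R$ is invertible for every covering sieve $R$, and *coseparated* if all these maps are epimorphisms. If $\mathbf L$ also has cofiltered limits, the *plus construction* is

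$$A_+(U)=\lim_{R\text{ covering }U}A(R).$$

**Theorem A** (Prasolov [Pr, Theorem 3.1 of the journal version]).

1. If $\mathbf K$ is locally presentable, then $\mathbf K$-valued cosheaves are coreflective in $\mathbf K$-valued precosheaves.
2. The same holds if $\mathbf K^{op}$ is locally presentable.
3. If $\mathbf K^{op}$ is locally finitely presentable, the coreflection is $A\mapsto A_{++}$.
4. Let $\mathbf K$ be cocomplete.
   - (a) A $\mathbf K$-valued precosheaf is coseparated (a cosheaf) if and only if it is so as a $\mathrm{Pro}(\mathbf K)$-valued precosheaf.
   - (b) $\mathrm{Pro}(\mathbf K)$-valued cosheaves are coreflective in $\mathrm{Pro}(\mathbf K)$-valued precosheaves, with coreflection $A\mapsto A_{++}$.

### Previous proofs

Prasolov uses three separate methods.

- For (1), he regards cosheaves as models of a sketch. He applies the accessibility theorem for categories of models [AR, 2.60], co-wellpoweredness of locally presentable categories [AR, 1.58], and the special adjoint functor theorem.
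- For (2), following an idea of Casacuberta, he applies the reflection theorem for orthogonality classes [AR, 1.39].
- For (3) and (4b), he reduces to the sheafification theorem for sets [SGA4, II.3.2].

The hard part is (1). The most elementary route I know to the accessibility it needs is Ulmer's chain method, as worked out for inserters and equifiers by Positselski [Po]. One must then still produce the adjoint.

Among related results, Curry [C] gives an abstract existence argument for vector spaces. Shimizu [Sh] proves an $\infty$-categorical analogue, using presentability of categories of left adjoints and the adjoint functor theorem. Tang [T, Proposition 2.3] gives a short direct construction for the site of clopen subsets of a profinite space.

### What is new

Write $TA=A_+$, and let $\varepsilon_A:TA\to A$ be the canonical map. The *plus tower* of $A$ is

$$A_0=A,\qquad A_{\alpha+1}=TA_\alpha,\qquad A_\kappa=\lim_{\alpha<\kappa}A_\alpha\quad(\kappa\text{ a limit ordinal}).$$

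Its transition maps $p_{\alpha\beta}:A_\alpha\to A_\beta$, for $\alpha\ge\beta$, are determined by $p_{\alpha+1,\alpha}=\varepsilon_{A_\alpha}$ and the limit projections.

**Theorem B.** *Let $\mathbf L$ be cocomplete with cofiltered limits, and let $A$ be an $\mathbf L$-valued precosheaf. If $A_\alpha$ is a cosheaf, then $A_\alpha\to A$ is the coreflection of $A$ into cosheaves. Moreover:*

- *(I) If $\mathbf L$ is locally presentable, some $A_\alpha$ is a cosheaf.*
- *(II) If $\mathbf L^{op}$ is locally presentable, $A_\mu$ is a cosheaf for a cardinal $\mu$ independent of $A$.*
- *(III) If $\mathbf L^{op}$ is locally finitely presentable, or $\mathbf L=\mathrm{Pro}(\mathbf K)$ with $\mathbf K$ cocomplete, then $A_2$ is a cosheaf.*

This contains all of Theorem A except the easy part (4a), which is proved at the end of §5.

To my knowledge (I) is new. It replaces the existence statement A(1) by a construction. Its proof needs no structure theory of the category of cosheaves. The main step is to use twice the following observation:

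> $(*)$ A decreasing family of subsets of a fixed set, indexed by all ordinals, is eventually constant.

Indeed, for each element that leaves the family take the first stage at which it is absent, and form the supremum of these stages. I give no bound on the stopping ordinal in (I).

The arguments for (II) and (III) are classical in substance, and are given in full. Transfinite iteration for sheaves goes back to Heller and Rowe [HR]; see also [L, 6.2.2.7]. Lemma 1 is dual to Kelly's formalism of well-pointed endofunctors [K]. The reduction to sets in §5 is Prasolov's.

In (I), the use of countable chains is in the spirit of [Po], but no compatibility between successive choices has to be arranged. Convergence of inverse towers is a familiar question for terminal coalgebras [AK, W]. Worrell's convergence theorem [W] assumes that the functor preserves monomorphisms, which $T$ does not (see the end of §4).

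### Conventions and background

Categories are locally small. We assume global choice, or work in a universe, so that limits can be chosen along the tower.

We use the usual axioms for a site: maximal sieves cover, pullbacks $g^*R$ of covering sieves cover, and *transitivity* holds. Transitivity says that a sieve $R'$ on $U$ covers if $g^*R'$ covers for every $g$ in some covering sieve on $U$. Consequently covering sieves are closed under enlargement and finite intersection.

For a regular cardinal $\lambda$, an object $G$ is *$\lambda$-presentable* if $\mathrm{Hom}(G,-)$ preserves $\lambda$-filtered colimits. A category is *locally $\lambda$-presentable* if it is cocomplete and has a set $\mathcal G$ of $\lambda$-presentable objects of which every object is a $\lambda$-filtered colimit. By Yoneda's lemma, the functors $\mathrm{Hom}(G,-)$, $G\in\mathcal G$, then jointly reflect isomorphisms. A diagram is *$\mu$-small* if its index category has fewer than $\mu$ arrows.

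Beyond elementary category theory, we import three facts. The last two ensure that $A_+$ is defined in all our cases.

- **(F1)** In $\mathbf{Set}$, $\mu$-filtered colimits commute with $\mu$-small limits, for $\mu$ regular.
- **(F2)** Locally presentable categories are complete [AR, 1.28].
- **(F3)** If $\mathbf K$ is cocomplete, then $\mathrm{Pro}(\mathbf K)$ is cocomplete and has cofiltered limits. For $G\in\mathbf K$, the functor $\mathrm{Hom}(-,G)$ turns these limits into filtered colimits [KS, duals of 6.1.8 and 6.1.17].

## 2. Two formal lemmas

Let $\pi_R:TA(U)\to A(R)$ be the projection. For $g:V\to U$, the map $TA(g)$ is defined by its components

$$\pi_R\circ TA(g):\quad TA(V)\xrightarrow{\ \pi_{g^*R}\ }A(g^*R)\longrightarrow A(R).$$

Both $\theta_R$ and $\pi_R$ are natural in $A$. A superscript will indicate the precosheaf when needed. For every covering sieve $R$ on $U$,

$$\theta^A_R\circ\pi^A_R=\varepsilon_A(U),\qquad\qquad \pi^A_R\circ\theta^{TA}_R=\varepsilon_A(R).\tag{1}$$

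The first identity is the definition of $\varepsilon_A$. Its left side is independent of $R$, by comparison with the maximal sieve.

To check the second, restrict to the term of $TA(R)$ indexed by $g:V\to U$ in $R$. The sieve $g^*R$ is maximal, so $A(g^*R)=A(V)$ and $\pi_{g^*R}=\varepsilon_A(V)$. Thus $\pi_R\circ TA(g)$ is $\varepsilon_A(V)$ followed by the coprojection $A(V)\to A(R)$, as required.

**Lemma 1.** *We have $T\varepsilon_A=\varepsilon_{TA}$. Every map from a cosheaf $S$ to $A$ lifts uniquely to each $A_\alpha$.*

*Proof.* By naturality of $\pi_R$ and (1),

$$\pi_R^A\circ (T\varepsilon_A)(U)=\varepsilon_A(R)\circ\pi_R^{TA}=\pi_R^A\circ\theta_R^{TA}\circ\pi_R^{TA}=\pi_R^A\circ\varepsilon_{TA}(U)$$

for all $R$. This proves the first claim.

If $S$ is a cosheaf, the maps $\theta_R$ identify the cofiltered diagram $R\mapsto S(R)$ with a constant one, so $\varepsilon_S$ is invertible. Hence any map $a:S\to B$ has the lift $Ta\circ\varepsilon_S^{-1}:S\to TB$. This lift is unique, because $a=\varepsilon_B\circ b$ implies

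$$Ta=\varepsilon_{TB}\circ Tb=b\circ\varepsilon_S.$$

Now induct on $\alpha$. At a limit ordinal, the earlier lifts are compatible by uniqueness, so they define a unique lift to the limit. ∎

Lemma 1 proves the first assertion of Theorem B. It remains only to find a cosheaf in the tower.

Call a map $u:P\to Q$ of precosheaves *liftable* if it factors through $\varepsilon_Q:TQ\to Q$.

**Lemma 2.** *The colimit $S$ of a sequence $P_0\xrightarrow{u_0}P_1\xrightarrow{u_1}\cdots$ of liftable maps is a cosheaf. In particular, if $\varepsilon_B$ has a section, then $B$ is a cosheaf.*

*Proof.* Write $u_n=\varepsilon_{P_{n+1}}\circ t_n$. Let $R$ cover $U$, and put

$$d_n=\pi_R\circ t_n(U):P_n(U)\to P_{n+1}(R).$$

By (1) and naturality of $\theta_R$, we have $\theta_R\circ d_n=u_n(U)$ and $d_n\circ\theta_R=u_n(R)$. Therefore the sequence

$$P_0(R)\xrightarrow{\theta_R}P_0(U)\xrightarrow{d_0}P_1(R)\xrightarrow{\theta_R}P_1(U)\xrightarrow{d_1}\cdots$$

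has $(P_n(R))_n$ and $(P_n(U))_n$ as cofinal subsequences. Since colimits commute with colimits, their colimits are $S(R)$ and $S(U)$. So $\theta_R:S(R)\to S(U)$ is invertible.

For the last claim, take every $u_n$ to be $1_B$. ∎

## 3. Proof of (II)

Suppose that $\mathbf L$ or $\mathbf L^{op}$ is locally $\lambda$-presentable. Fix a regular cardinal $\mu\ge\lambda$ larger than both the number of arrows of $\mathbf C$ and the number of covering sieves. Then $TB(U)$ is a $\mu$-small limit of $\mu$-small colimits of values of $B$.

In a locally $\lambda$-presentable category, $\mu$-filtered colimits commute with $\mu$-small limits: apply the functors $\mathrm{Hom}(G,-)$, $G\in\mathcal G$, and use (F1). Applying this to $\mathbf L$ or to $\mathbf L^{op}$ gives two statements.

- If $\mathbf L$ is locally $\lambda$-presentable, $T$ preserves $\mu$-filtered colimits.
- If $\mathbf L^{op}$ is locally $\lambda$-presentable, $T$ preserves $\mu$-cofiltered limits.

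Assume we are in the second case. For $\alpha>\beta$ we have $p_{\alpha\beta}=\varepsilon_{A_\beta}\circ p_{\alpha,\beta+1}$. Lemma 1 and naturality give

$$Tp_{\alpha\beta}=\varepsilon_{A_{\beta+1}}\circ Tp_{\alpha,\beta+1}=p_{\alpha,\beta+1}\circ\varepsilon_{A_\alpha}=p_{\alpha+1,\beta+1}.$$

Applying $T$ to $A_\mu=\lim_{\beta<\mu}A_\beta$ therefore exhibits $A_{\mu+1}$, with its transition maps, as $\lim_{\beta<\mu}A_{\beta+1}$. By cofinality this limit is also $A_\mu$, and the comparison map is $\varepsilon_{A_\mu}$. So $\varepsilon_{A_\mu}$ is invertible, and $A_\mu$ is a cosheaf by Lemma 2. ∎

## 4. Proof of (I)

Let $\mathbf L$ be locally $\lambda$-presentable, with $\mu$ as in §3. We first recall, with proof, the standard approximation of precosheaves by small ones (compare [AR, 1.20]).

**Lemma 3.** *There is a set $\mathcal P$ of precosheaves such that:*

- *(i) the functors $\mathrm{Hom}(P,-)$, $P\in\mathcal P$, jointly reflect isomorphisms;*
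- *(ii) every map $P\to TB$ with $P\in\mathcal P$ equals $Ty\circ t$ for some $Q\in\mathcal P$, $t:P\to TQ$ and $y:Q\to B$.*

*Proof.* For $G\in\mathcal G$ and $U\in\mathbf C$, let $G_U(V)=\coprod_{U\to V}G$. Then $\mathrm{Hom}(G_U,B)=\mathrm{Hom}(G,B(U))$, so the $G_U$ are $\mu$-presentable and satisfy (i). Let $\mathcal P$ be their closure, up to isomorphism, under $\mu$-small colimits. The closure is reached in $\mu$ steps, so it is a set. Its members are $\mu$-presentable by (F1).

The category of maps $Q\to B$ with $Q\in\mathcal P$ has $\mu$-small colimits, so it is $\mu$-filtered. Thus, for $P\in\mathcal P$,

$$\mathrm{Hom}\Big(P,\operatorname*{colim}_{Q\to B}Q\Big)=\operatorname*{colim}_{Q\to B}\mathrm{Hom}(P,Q)=\mathrm{Hom}(P,B).$$

The last bijection is composition; its inverse sends $x:P\to B$ to $1_P$ in the term indexed by $x$. By (i), $B=\operatorname{colim}Q$. By §3, $TB=\operatorname{colim}TQ$. Since $P$ is $\mu$-presentable, (ii) follows. ∎

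Now consider the tower of sets

$$X_\alpha=\coprod_{P\in\mathcal P}\mathrm{Hom}(P,A_\alpha).$$

Let $Y_\beta\subseteq X_\beta$ consist of the elements that lift to $X_\alpha$ for every $\alpha\ge\beta$. By $(*)$, there is an ordinal $\beta^*>\beta$ such that

$$Y_\beta=\operatorname{im}(X_{\beta^*}\to X_\beta).$$

The sequences $P_0\to P_1\to\cdots$ of liftable maps between members of $\mathcal P$ form a set. Choose a colimit of each. By Lemma 2 we obtain a set $\mathcal S$ of cosheaves.

**Step 1. Every $x:P\to A_\beta$ in $Y_\beta$ factors through a member of $\mathcal S$.**

Lift $x$ to $A_{\beta^*+1}=TA_{\beta^*}$. By Lemma 3(ii), write the lift as $Ty\circ t$, with $y:Q\to A_{\beta^*}$ and $Q\in\mathcal P$. Then

$$x=p_{\beta^*\beta}\circ\varepsilon_{A_{\beta^*}}\circ Ty\circ t=(p_{\beta^*\beta}\circ y)\circ(\varepsilon_Q\circ t).$$

Thus $x=x_1u_0$, where $u_0=\varepsilon_Q\circ t$ is liftable and $x_1=p_{\beta^*\beta}\circ y$ again lies in $Y_\beta$. Repeat to obtain $x_1=x_2u_1$, and so on. The $x_n$ form a cocone on the sequence $(u_n)$, so $x$ factors through its colimit.

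**Step 2. There is an ordinal $\gamma$ such that the transition maps restrict to bijections $Y_\alpha\to Y_\beta$ for all $\alpha\ge\beta\ge\gamma$.**

Let $Z$ be the set of all diagrams $P\xrightarrow{e}S\xrightarrow{a}A$ with $P\in\mathcal P$ and $S\in\mathcal S$. By Lemma 1, $a$ has a unique lift $a_\alpha:S\to A_\alpha$. Define

$$q_\alpha:Z\to X_\alpha,\qquad q_\alpha(e,a)=a_\alpha\circ e.$$

These maps commute with the transition maps, so $q_\alpha(Z)\subseteq Y_\alpha$. Every map $S\to A_\alpha$ is the lift of its composite to $A$, so Step 1 gives $q_\alpha(Z)=Y_\alpha$.

Hence $Y_\alpha=Z/E_\alpha$, where $E_\alpha=\{(z,z'):q_\alpha(z)=q_\alpha(z')\}$. The subsets $E_\alpha$ of $Z\times Z$ decrease as $\alpha$ grows. By $(*)$ they are constant from some $\gamma$ on.

**Step 3. Some $A_\kappa$ is a cosheaf.**

Take any $\beta_0\ge\gamma$. Put $\beta_{n+1}=\beta_n^*$ and $\kappa=\sup_n\beta_n$. Then $A_\kappa=\lim_nA_{\beta_n}$, so $X_\kappa=\lim_nX_{\beta_n}$. In a compatible sequence, the $n$th term is the image of the next one and therefore lies in $Y_{\beta_n}$. So $X_\kappa=\lim_nY_{\beta_n}$. By Step 2, the transition map takes $X_\kappa$ bijectively onto $Y_\gamma$.

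Starting again from $\beta_0=\kappa$ gives an ordinal $\kappa'>\kappa$ with the same property. Then $X_{\kappa'}\to X_\kappa$ is bijective, so $p_{\kappa'\kappa}$ is invertible by Lemma 3(i). Since $p_{\kappa'\kappa}$ factors through $\varepsilon_{A_\kappa}$, the latter has a section. By Lemma 2, $A_\kappa$ is a cosheaf. ∎

**Remark.** The functor $T$ need not preserve monomorphisms. On the discrete space $U=\{a,b\}$ we have $TB(U)=B(\{a\})\sqcup_{B(\varnothing)}B(\{b\})$. Let $B'$ be the constant one-point precosheaf of sets. Let $B\subset B'$ agree with $B'$ except that $B(\varnothing)=\varnothing$. Then $TB(U)$ has two elements and $TB'(U)$ has one.

## 5. Proofs of (III) and A(4a)

### Presheaves of sets

First take $\mathbf L=\mathbf{Set}^{op}$. A precosheaf is then a presheaf of sets $F$, and $\varepsilon$ becomes

$$\eta_F:F\to F^+,\qquad F^+(U)=\operatorname*{colim}_R\mathrm{Hom}(R,F).$$

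Write $[x]$ for the class of $x:R\to F$, and $a|g$ for the restriction of a section $a$ along $g$. Lemma 1 says that $(\eta_F)^+=\eta_{F^+}$.

Call $f:F\to F'$ *locally injective* if any two sections with the same image agree on a covering sieve. Call it *locally surjective* if every section of $F'$ restricts into the image of $f$ on a covering sieve. Every $\eta_F$ is locally injective, by the description of equality in a filtered colimit. It is also locally surjective, since $[x]|g=\eta_F(x(g))$ for $x:R\to F$ and $g\in R$, by (1).

**(a)** *If $f$ is locally injective, then $f^+$ is injective.*

Suppose $f^+[x]=f^+[x']$. Choose the representatives on a common covering sieve $R$ with $fx=fx'$. The sieve $R'=\{g\in R:x(g)=x'(g)\}$ pulls back to a covering sieve along every $g\in R$, by local injectivity. By transitivity $R'$ covers, so $[x]=[x']$.

**(b)** *If $f$ is injective and locally surjective, then $f^+$ is bijective.*

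Injectivity follows from (a). Given $z:R\to F'$ with $R$ covering, the sieve $R'=\{g\in R:z(g)\in\operatorname{im}f\}$ covers, by local surjectivity and transitivity. Since $f$ is injective, $z|_{R'}=fx$ for a map $x:R'\to F$. So $[z]=f^+[x]$.

By (a), $\eta_{F^+}=(\eta_F)^+$ is injective. It is also locally surjective. By (b),

$$\eta_{F^{++}}=(\eta_{F^+})^+\ \text{ is bijective.}\tag{2}$$

### Proof of (III)

If $\mathbf L^{op}$ is locally finitely presentable, let $G$ range over its finitely presentable objects. If $\mathbf L=\mathrm{Pro}(\mathbf K)$, let $G$ range over $\mathbf K$.

In both cases the functors $\mathrm{Hom}_{\mathbf L}(-,G):\mathbf L\to\mathbf{Set}^{op}$ preserve colimits. They preserve cofiltered limits by finite presentability or by (F3). They also jointly reflect isomorphisms. For pro-objects this holds because $\mathrm{Pro}(\mathbf K)^{op}$ is by definition a full subcategory of $\mathbf{Set}^{\mathbf K}$.

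These functors therefore commute with $T$ and $\varepsilon$. They send $\varepsilon_{A_2}$ to $\eta_{F^{++}}$, where $F=\mathrm{Hom}(A(-),G)$. By (2), $\varepsilon_{A_2}$ is invertible, and $A_2$ is a cosheaf by Lemma 2. ∎

### Proof of A(4a)

For $M\in\mathbf K$ and a pro-object $N=(N_j)$ we have

$$\mathrm{Hom}_{\mathrm{Pro}(\mathbf K)}(M,N)=\lim_j\mathrm{Hom}_{\mathbf K}(M,N_j).$$

Limits of sets commute with limits and preserve injections. So the inclusion $\mathbf K\to\mathrm{Pro}(\mathbf K)$ preserves colimits and epimorphisms. Being fully faithful, it also reflects epimorphisms and isomorphisms. Thus $\theta_R$ is the same map in both categories, and it is an epimorphism (an isomorphism) in one exactly when it is so in the other. ∎

This completes the proofs of Theorems A and B.

## References

- [AK] J. Adámek and V. Koubek, *On the greatest fixed point of a set functor*, Theoret. Comput. Sci. 150 (1995), 57–75.
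- [AR] J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.
- [C] J. Curry, *Sheaves, Cosheaves and Applications*, arXiv:1303.3255.
- [HR] A. Heller and K. A. Rowe, *On the category of sheaves*, Amer. J. Math. 84 (1962), 205–216.
- [K] G. M. Kelly, *A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on*, Bull. Austral. Math. Soc. 22 (1980), 1–83.
- [KS] M. Kashiwara and P. Schapira, *Categories and Sheaves*, Springer, 2006.
- [L] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
- [Po] L. Positselski, *Notes on limits of accessible categories*, arXiv:2310.16773.
- [Pr] A. V. Prasolov, *Cosheafification*, Theory Appl. Categ. 31 (2016), 1134–1175; arXiv:1605.01555.
- [SGA4] M. Artin, A. Grothendieck and J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, Tome 1, Lecture Notes in Math. 269, Springer, 1972.
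- [Sh] Y. Shimizu, *∞-cosheafification*, arXiv:2106.14135.
- [T] J. Tang, *Profinite cosheaves valued in pro-regular categories*, arXiv:2602.09974.
- [W] J. Worrell, *Terminal sequences for accessible endofunctors*, Electron. Notes Theor. Comput. Sci. 19 (1999), 24–38.
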